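# Reduction to the Dirac operator in the optimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baum and Douglas, and later Baum and van Erp, represent the K-homology class of an elliptic operator on a closed $n$-manifold by a twisted Dirac operator on a Spin$^c$ manifold of dimension $2n$. We represent it by an untwisted Dirac operator in dimension $2\lfloor n/2\rfloor$, which is optimal. No orientability is assumed. The new cycle is the resolved degeneracy locus of a morphism of Clifford modules, and the construction applies to families. We also find the optimal dimension for an additive formula on one fixed manifold. For finite complexes of dimension $n$, we show that the dimension required lies between $9n/7-O(\log n)$ and $3n/2+2$.

## 1. Introduction

### Known results

A *K-cycle* for a space $X$ is a triple $(M,E,f)$, where $M$ is a closed Spin$^c$ manifold, $E$ is a complex vector bundle on $M$, and $f:M\to X$ is continuous. The manifold $M$ may be disconnected, and in this paper its components have even dimension. The cycle represents $f_*(E\cap[D_M])\in K_0(X)$, where $D_M$ is the Dirac operator. For finite complexes this identifies geometric with analytic K-homology [BD, BHS].

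Let $X$ be a closed smooth manifold of dimension $n\ge1$. Let $P$ be an elliptic pseudodifferential operator on $X$ with symbol $\sigma\in K^0(TX)$. Let $\varphi:\Sigma X=S(TX\oplus\mathbb R)\to X$ be the sphere bundle, and let $E_\sigma$ be the bundle on $\Sigma X$ obtained by clutching with $\sigma$. The main theorem of Baum and van Erp [BvE], first stated by Baum and Douglas, is

$$[P]=\varphi_*\big(E_\sigma\cap[D_{\Sigma X}]\big).\tag{1}$$

This cycle has dimension $2n$.

The framework has been extended to correspondences [CS, EM], compact group actions [BOSW], and hypoelliptic operators on contact manifolds and contact fibrations [BvE2, CR]. To my knowledge, $2n$ has remained the best recorded dimension for an arbitrary $X$. Three classical results come closer in other respects.

- If $X$ is Spin$^c$, Poincaré duality and the Conner–Floyd theorem [CF] give cycles of dimension at most $n$.
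- If $X$ is oriented and even-dimensional, Karoubi's Thom isomorphism [K1] reduces $P$ to Dirac-type operators on Clifford modules over $X$. These are not K-cycles unless $X$ is Spin$^c$.
- Every K-homology class comes from Spin$^c$ bordism in some degree [CF, HH]. This statement has no dimension bound.

### New results

**Theorem A.** *Let $X$ be any closed smooth $n$-manifold, and put $m=2\lfloor n/2\rfloor$.*

1. *For every elliptic operator $P$ on $X$ there are a closed Spin$^c$ manifold $M$ of dimension $m$ and a smooth map $f:M\to X$ with*
$$[P]=f_*[D_M].$$
2. *For every $n\ge2$ there are $X$ and $P$ for which every K-cycle representing $[P]$ has a component of dimension at least $m$.*

Thus the dimension in (1) can be halved and the coefficient bundle removed. The manifold $M$ is constructed geometrically. The symbol gives two Clifford modules over a circle bundle ($n$ odd) or a 2-sphere bundle ($n$ even) over $X$. Then $M$ is the space of irreducible quotients of the cokernels of a generic morphism between them. Corollary 3.2 gives the version for families.

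In (1) the manifold does not depend on $P$. We can keep this feature too.

**Theorem B.** *For every closed smooth $n$-manifold $X$ there are a closed Spin$^c$ manifold $M$ of dimension $2\lceil n/2\rceil$, a map $f:M\to X$, and a class $\kappa\in K^0(X\times M)$ such that every elliptic operator $P$ on $X$ satisfies*
$$[P]=f_*\big(\operatorname{Ind}(P\otimes\kappa)\cap[D_M]\big).$$
*Here $\operatorname{Ind}(P\otimes\kappa)\in K^0(M)$ is the families index. For every $n\ge2$ there is an $X$ for which no even-dimensional $M$ of smaller dimension admits a formula $[P]=f_*(e(\sigma)\cap[D_M])$ with $e:K^0(TX)\to K^0(M)$ additive.*

The cycle in (1) is natural under isometries. The next result shows that any improvement of its dimension must involve choices.

**Proposition C.** *Let $n\ge6$ be even and $G=SO(n+1)$. Every nonempty, closed, even-dimensional $G$-Spin$^c$ manifold with a $G$-map to $S^n$ has dimension at least $2n$.*

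Theorem A is also not a formal consequence of $\dim X=n$. Let $d(n)$ be the least $d$ with the following property: for every finite CW complex $Z$ of dimension at most $n$, every class in $K_0(Z)$ has a K-cycle whose components have dimension at most $d$. Thickening $Z$ to a manifold gives a bound of about $2n$.

**Theorem D.** *We have*
$$\tfrac97\,n-O(\log n)\le d(n)\le2\lceil 3n/4\rceil ,$$
*and $d(22)\ge26$.*

I do not determine the exact growth rate of $d(n)$.

### Conventions

K-theory has compact supports. A smooth map $g:A\to B$ is *K-oriented* if $TA-g^*TB$ is given a Spin$^c$ structure. We use the following standard properties of its Gysin map $g_!$ [AS, CS].

- **(G1)** Gysin maps are functorial and satisfy the projection formula. For an open embedding, $g_!$ is extension by zero. For a zero section, it is the Thom isomorphism.
- **(G2)** If $k:M\hookrightarrow Q$ is the zero set of a transverse section of a complex vector bundle $F$ on a closed manifold, then $k_!(1)=\sum_i(-1)^i\Lambda^iF^*$.
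- **(G3)** For a bundle of complex projective spaces over a closed manifold, $g_!$ is the index of the fibrewise Dolbeault operator.
- **(G4)** For a map of closed Spin$^c$ manifolds, $g_*(\xi\cap[D_A])=g_!(\xi)\cap[D_B]$.

We also use Poincaré duality: the map $K^0(TX)\to K_0(X)$, $\sigma\mapsto[P]$, is an isomorphism [Ka]. In particular, every class in $K_0(X)$ is the class of an elliptic operator.

## 2. A degeneracy formula for Clifford modules

Let $N$ be a closed connected manifold, and let $T\to N$ be an oriented Euclidean bundle of positive even rank. It need not be Spin$^c$.

A *Clifford module* is a Hermitian bundle $W$ with self-adjoint operators $c(v)$, linear in $v\in T$, such that $c(v)^2=|v|^2$. We grade it as $W=W^+\oplus W^-$ by the chirality involution $\gamma$. The Atiyah–Bott–Shapiro construction [ABS] gives
$$\theta(W)=[\,c(v):W^+\to W^-\,]\in K^0(T).$$

We use **Karoubi's theorem**: $\theta$ is an isomorphism from the Grothendieck group of Clifford modules onto $K^0(T)$. See [K1], or [K2, §§3–4].

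Locally on $N$ there is a spinor bundle $\Delta$, and $W=\Delta\otimes E$ for a vector bundle $E$. Call the rank of $E$ the *multiplicity* of $W$. The restriction of $\theta(W)$ to a fibre of $T$ is the multiplicity times the Bott generator.

Let $W_0,W_1$ have the same multiplicity $r\ge1$, and write locally $W_j=\Delta\otimes E_j$. Let $q:Q\to N$ be the bundle of irreducible quotient modules of $W_0$. Locally it is the bundle of one-dimensional quotients of $E_0$, so its fibre is $\mathbb{CP}^{r-1}$.

The tautological quotient $q^*W_0\to S$ is a globally defined irreducible Clifford module for $q^*T$. Put
$$F=\operatorname{Hom}_{\mathrm{Cl}}(q^*W_1,S).$$
Locally $S=\Delta\otimes\mathcal O(1)$ and $F=E_1^*\otimes\mathcal O(1)$.

A Clifford-linear map $A:W_1\to W_0$ defines a section of $F$ by composition with the quotient map. Its zero set is
$$M_A=\{(y,S_y):S_y\text{ is an irreducible quotient of }\operatorname{coker}A_y\}.$$

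**Proposition 2.1.** *For generic $A$, the space $M_A$ is a closed manifold of dimension $\dim N-2$. The composite $h:M_A\to N\to T$, whose second map is the zero section, has a K-orientation for which*
$$h_!(1)=\theta(W_0)-\theta(W_1).$$

The proof uses the classical Koszul resolution of a degeneracy locus. The result is a geometric, twisted form of Conner and Floyd's use of the first Chern class [CF].

*Proof.* Choose a finite-dimensional space of sections spanning $\operatorname{Hom}_{\mathrm{Cl}}(W_1,W_0)$ at every point. Clifford modules are semisimple, so the induced sections span $F$ at every point. By parametric transversality, almost every $A$ in this space gives a transverse section. Then
$$\dim M_A=\dim N+2(r-1)-2r=\dim N-2.$$

Factor $h$ as
$$M_A\xrightarrow{\ k\ }Q\xrightarrow{\ z\ }q^*T\xrightarrow{\ \tilde q\ }T .$$
Orient $k$ by $F$. Orient the zero section $z$ by the Spin$^c$ structure with Thom class $\theta(S)$. Orient $\tilde q$ by the complex structure of its fibres. By (G1) and (G2),

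$$h_!(1)=\sum_{i=0}^r(-1)^i\,\tilde q_!\,\theta(\mathcal W_i),\qquad \mathcal W_i=S\otimes\Lambda^iF^*.\tag{2}$$

Each $\mathcal W_i$ is holomorphic along the fibres of $q$, with holomorphic Clifford action. Locally
$$\mathcal W_i=\Delta\otimes\Lambda^iE_1\otimes\mathcal O(1-i).$$
Hence all higher fibrewise cohomology vanishes. As Clifford modules over $N$,
$$H^0(\mathcal W_0)=W_0,\qquad H^0(\mathcal W_1)=W_1,\qquad H^0(\mathcal W_i)=0\quad(2\le i\le r).$$
The first two identifications are global. They come from the quotient map $q^*W_0\to S$ and the canonical isomorphism $q^*W_1\cong S\otimes F^*$.

It remains to show that

$$\tilde q_!\,\theta(\mathcal W_i)=\theta\big(H^0(\mathcal W_i)\big).\tag{3}$$

Let $\iota:T\to\widehat T=S(T\oplus\mathbb R)$ be the inclusion as the open upper hemisphere bundle. The map $\iota_!$ is injective, because restriction from $\widehat T$ to the closed lower hemisphere bundle is split surjective in K-theory.

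For a Clifford module $W$, let $\widehat W\to\widehat T$ be the $+1$ eigenbundle of $c(v)+t\gamma$. It projects isomorphically to $W^+$ on the upper hemisphere and to $W^-$ on the lower one. The clutching function is $c(v)$. Therefore
$$\iota_!\theta(W)=[\widehat W]-[W^-].$$

Apply this formula to $\mathcal W_i$ on $Q\times_N\widehat T$. Along the fibres of $Q\times_N\widehat T\to\widehat T$, the involutions $c(v)+t\gamma$ and $\gamma$ are holomorphic. Taking their eigenbundles therefore commutes with taking fibrewise cohomology. By (G3), the push-forward of $[\widehat{\mathcal W_i}]-[\mathcal W_i^-]$ is $\iota_!\theta(H^0(\mathcal W_i))$.

Functoriality and the injectivity of $\iota_!$ give (3). Substituting (3) into (2) finishes the proof. ∎

## 3. Reduction of symbols

The next theorem removes the orientation and parity assumptions. The device that removes them also makes the two multiplicities equal.

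**Theorem 3.1.** *Let $V$ be any real vector bundle over a closed manifold $Y$, and let $a\in K^0(V)$. There are a closed manifold $M$, a smooth map $f:M\to Y$, and a K-orientation of the composite $h:M\to Y\hookrightarrow V$ such that $h_!(1)=a$ and*
$$\dim M=\begin{cases}\dim Y,&\operatorname{rank}V\text{ even},\\ \dim Y-1,&\operatorname{rank}V\text{ odd}.\end{cases}$$

*Proof.* We may assume that $Y$ is connected. Put $U=\det V$ if $V$ has odd rank, and $U=\det V\oplus\mathbb R$ if $V$ has even rank. Then $V\oplus U$ is orientable and has even rank. Fix an orientation and put
$$\rho:N=S(U\oplus\mathbb R)\to Y,\qquad T=\rho^*(V\oplus U).$$
The manifold $N$ is closed and connected, and $\rho$ has the section $s(y)=(0,1)$.

Let $b:T\to V$ be the natural projection. Define a closed embedding $j:V\to T$ by $j(v)=(s(y),(v,0))$ for $v\in V_y$. It has even codimension, and $bj=\mathrm{id}$.

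The vertical tangent bundle of $\rho$ is stably $\rho^*U$. So the vertical tangent bundle of $b$ is stably the pull-back of $U\oplus U=U\otimes\mathbb C$. This K-orients $b$. By the two-out-of-three property of Spin$^c$ structures, $j$ has a K-orientation for which $bj$ has the trivial one. Thus $b_!j_!a=a$.

By Karoubi's theorem,
$$j_!a=\theta(W_0)-\theta(W_1)$$
for Clifford modules $W_0,W_1$, which we may take to be nonzero. A fibre of $T$ over a point outside $s(Y)$ misses $j(V)$, so $j_!a$ restricts to zero on it. Hence $W_0$ and $W_1$ have the same multiplicity.

Proposition 2.1 now gives $h':M\to N\hookrightarrow T$ with $h'_!(1)=j_!a$ and
$$\dim M=\dim Y+\operatorname{rank}U-2.$$
The map $h=bh'$ factors through the zero section of $V$, and $h_!(1)=b_!j_!a=a$. ∎

**Proof of Theorem A.** Apply Theorem 3.1 to $V=TX$ and $a=\sigma$. This gives $M$ of dimension $m$. Let $\iota:TX\to\Sigma X$ be the inclusion of the upper hemisphere bundle. The K-orientation of $\iota h$ and the Spin$^c$ structure of $\Sigma X$ make $M$ a Spin$^c$ manifold.

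As in [BvE], $E_\sigma-\iota_!\sigma$ is pulled back from $X$. Such a class contributes zero to (1), since $\Sigma X$ bounds the ball bundle over $X$. By (G4),
$$[P]=\varphi_*\big(\iota_!\sigma\cap[D_{\Sigma X}]\big)=\varphi_*\big((\iota h)_!(1)\cap[D_{\Sigma X}]\big)=(\varphi\iota h)_*[D_M]=f_*[D_M].$$

For part 2, take $X=S^n$ if $n$ is even and $X=S^{n-1}\times S^1$ if $n$ is odd. Let $P$ represent the push-forward of $[D_{S^m}]$. Its homological Chern character is nonzero in degree $m$. The Chern character of a K-cycle vanishes in degrees above the dimensions of its components. ∎

**Corollary 3.2 (families).** *Let $\pi:Y\to B$ be a fibre bundle of closed manifolds with $n$-dimensional fibres, and let $P$ be a family of elliptic operators along the fibres. There are a closed manifold $M$ of dimension $\dim B+2\lfloor n/2\rfloor$, a map $f:M\to Y$, and a K-orientation of $\pi f$ such that*
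$$\operatorname{Ind}(P\otimes\xi)=(\pi f)_!(f^*\xi)\in K^0(B)\qquad\text{for all }\xi\in K^0(Y).$$

*Proof.* Let $V$ be the vertical tangent bundle and $p:V\to B$ the projection. The families index theorem [AS] gives $\operatorname{Ind}(P\otimes\xi)=p_!(\sigma\cdot\xi)$. Write $\sigma=h_!(1)$ by Theorem 3.1, and apply the projection formula. ∎

**Proof of Proposition C.** Let $M$ be such a manifold. Choose $x\in M$ over the point of $S^n$ with stabilizer $H=SO(n)$, so that $G_x\subset H$. The Lie algebra of $H$ is simple.

Suppose $G_x\ne H$, and put $e=\dim H/G_x>0$. Then $H$ acts isometrically on $H/G_x$ with finite kernel, so $n(n-1)/2\le e(e+1)/2$. Thus $e\ge n-1$, and the orbit of $x$ has dimension at least $2n-1$. Since $\dim M$ is even, it is at least $2n$.

Suppose $G_x=H$. Then $T_xM=\mathbb R^n\oplus\nu$ as a representation of $H$. If $\nu$ is nontrivial, then $\mathfrak{so}(n)$ embeds in $\mathfrak{so}(\nu)$, so $\dim\nu\ge n$ and we are done.

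It remains to exclude trivial $\nu$. The equivariant Spin$^c$ structure lifts $H\to SO(T_xM)$ to $\mathrm{Spin}^c(T_xM)$. Since $H$ has no nontrivial characters, the lift lies in $\mathrm{Spin}(T_xM)$. For trivial $\nu$ this is impossible, because $H\to SO(T_xM)$ is then an isomorphism on fundamental groups. ∎

## 4. One manifold for all operators

Write $\Omega_*$ for Spin$^c$ bordism and $ku$ for connective K-theory. Let $\alpha:M\mathrm{Spin}^c\to ku\to K$ be the multiplicative Atiyah–Bott–Shapiro map. It sends $[M,f]$ to $f_*[D_M]$, and the Todd map $MU\to K$ factors through it. We use three facts.

- **(F1)** After localization at 2, the map of spectra $M\mathrm{Spin}^c\to ku$ has a section. This is part of the Anderson–Brown–Peterson splitting [ABP, St, HH].
- **(F2)** For a finite connected pointed complex $B$, the map $\widetilde{MU}{}^2(B)\to\widetilde K^2(B)$ has an additive section, obtained from the first cobordism Chern class [CF]. Multiplying by $[\mathbb{CP}^1]$ shows that $\widetilde{MU}{}^0(B)\to\widetilde K^0(B)$ is onto.
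- **(F3)** If $\dim Z\le n$, then $ku_j(Z)\to K_j(Z)$ is onto for $j\ge n-1$, and the sequence
$$0\to ku_{n-2}(Z)\to K_{n-2}(Z)\to H_n(Z;\mathbb Z)$$
is exact. This follows from the cofibre sequence $ku\to K\to\tau_{\le-2}K$.

**Lemma 4.1.** *Let $X$ be a closed manifold of even dimension $n$, and let $x\in K_0(X)$ have prime-power order $k$. Then $x=\alpha(\xi)$ for some $\xi\in\Omega_{n-2}(X)$ with $k\xi=0$.*

*Proof.* Suppose $k$ is a power of 2. Since $H_n(X;\mathbb Z)$ is torsion-free, (F3) lifts $x$ to an element of order $k$ in $ku_{n-2}(X)$. Apply (F1), noting that localization at 2 does not change the 2-primary torsion.

Suppose $k$ is odd, and invert 2 throughout. Let $\widetilde X\to X$ be the orientation cover. The transfer followed by the projection is multiplication by 2 on homology, so it is a stable self-equivalence of $X_+$. Thus $x$ lifts to a class on $\widetilde X$ killed by $k$.

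Since $M\mathrm{Spin}[\frac12]\simeq MSO[\frac12]$, the manifold $\widetilde X$ has a fundamental class for $M\mathrm{Spin}^c[\frac12]$. Poincaré duality identifies $\alpha$ in homological degree $n-2$ with $\alpha$ in cohomological degree 2. A torsion K-class has rank zero on each component. So (F2) lifts it to a class killed by $k$. ∎

**Proof of Theorem B.** If $n$ is odd, then $X$ is a retract of $X\times S^1$, and a formula for $X\times S^1$ gives one for $X$. So assume that $n$ is even.

Write $K_0(X)$ as a direct sum of cyclic groups, each infinite or of prime-power order. For each generator $x$ we find a closed Spin$^c$ $n$-manifold over $X$ carrying a preimage of $x$ of the same order. For infinite order, use Theorem A.

Let $x$ have order $k$. By Lemma 4.1, $x=g_*[D_L]$ with $\dim L=n-2$, and $k$ copies of $(L,g)$ bound a Spin$^c$ manifold $W$ over $X$. Choose disjoint arcs $I_1,\dots,I_k\subset\partial D^2$, all oriented in the same direction. Glue $W\times[-1,1]$ to $L\times D^2$ along
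$$\partial W\times[-1,1]\cong\bigsqcup_j L\times I_j .$$
The Spin$^c$ structures and the maps to $X$ glue. Smooth the corners and take the double. The result is a closed Spin$^c$ $n$-manifold over $X$.

In this manifold, the K-homology class of $L\times\{0\}$ maps to $x$. It is killed by $k$, because the inclusion of each of the $k$ boundary copies of $L$ in $W\times\{0\}$ is homotopic to that of $L\times\{0\}$.

Let $f:M\to X$ be the disjoint union over all generators. Then $f_*:K_0(M)\to K_0(X)$ has an additive section. By Poincaré duality on $M$, there is a homomorphism $e:K_0(X)\to K^0(M)$ with
$$f_*(e(x)\cap[D_M])=x\qquad\text{for all }x.$$
By Spanier–Whitehead duality and the universal coefficient theorem [RS], every homomorphism $K_0(X)\to K^0(M)$ is the slant product with some $\kappa\in K^0(X\times M)$. The slant product of $\kappa$ with $[P]$ is $\operatorname{Ind}(P\otimes\kappa)$. This proves the formula.

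For even $n$, optimality follows from Theorem A(2). For odd $n\ge3$, take $X=\mathbb{RP}^2\times S^{n-2}$. Its stable summand $\mathbb{RP}^2\wedge S^{n-2}$ contributes a class $x\in K_0(X)$ of order 2. This summand has cells only in dimensions $n-1$ and $n$, so $x$ does not come from the $(n-2)$-skeleton of $X$.

Suppose an additive formula existed with $\dim M\le n-1$. Then $x=f_*y$ for a torsion class $y\in K_0(M)$. The group $K_0(M,M^{(n-2)})$ is free, so $y$ comes from the $(n-2)$-skeleton of $M$. By cellular approximation, $x$ comes from the $(n-2)$-skeleton of $X$, a contradiction. ∎

## 5. Finite complexes: proof of Theorem D

### The upper bound

Let $\dim Z\le n$ with $n\ge1$, and let $d\ge3n/2$ be even. We show that $\Omega_d(Z)\to K_d(Z)$ is onto. After localization at 2 this follows from (F1) and (F3). It remains to prove it with 2 inverted.

Put $k=d-n\ge1$, so that $d\le3k$. Let $Y=S^d\wedge D(Z_+)$, where $D$ denotes the Spanier–Whitehead dual. This finite spectrum has cells in dimensions $k,\dots,d$. A class in $K_d(Z)[\frac12]$ is a map $Y\to K[\frac12]$. It lifts to the $(k-1)$-connected cover $R=\tau_{\ge k}K[\frac12]$.

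We claim that $Y\to R$ lifts through the counit $\Sigma^\infty\Omega^\infty R\to R$. The Goodwillie tower of $\Sigma^\infty\Omega^\infty R$ converges, since $k\ge1$. It has first stage $R$ and layers $(R^{\wedge j})_{h\Sigma_j}$ [AK]. So the map from $\Sigma^\infty\Omega^\infty R$ to the second stage $P_2R$ has $(3k-1)$-connected fibre.

By the Kuhn–McCarthy square [Ku], the map $P_2R\to R$ is a pull-back of
$$(R\wedge R)^{h\Sigma_2}\to(R\wedge R)^{t\Sigma_2}.$$
The Tate spectrum vanishes because 2 is invertible, so $P_2R\to R$ has a section. Since $\dim Y\le3k$, the claim follows by obstruction theory.

By compactness, the lift factors through $\Sigma^\infty B$ for a finite connected pointed complex $B$. By (F2), the resulting map $\Sigma^\infty B\to K[\frac12]$ lifts to $MU[\frac12]$. Hence our class comes from $MU_d(Z)[\frac12]$, and therefore from $\Omega_d(Z)[\frac12]$. ∎

### An integrality obstruction

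Let $\nu$ be the 3-adic valuation. The following lemma is in the spirit of Adams's integrality theorem [Ad].

**Lemma 5.1.** *Let $Z$ be a finite complex, $x\in K_0(Z)$ and $y\in K^0(Z)$. Suppose that*
$$\operatorname{ch}y=\eta+\text{terms of higher degree},\qquad\eta\in H^s(Z;\mathbb Q),$$
*and that $\nu\langle\eta,\operatorname{ch}x\rangle=-w$. Then every K-cycle for $x$ has a component of dimension at least $s+4w$.*

*Proof.* A component $(M,E,f)$ contributes

$$\int_M f^*\eta\,\operatorname{ch}(E)\,e^{c/2}\widehat A(M)\tag{4}$$

to $\langle\eta,\operatorname{ch}x\rangle$. Here $c$ is the first Chern class of the Spin$^c$ structure. The contribution is zero unless $\dim M=s+2e$ with $e\ge0$.

Let $\omega$ be a monomial of degree $2e$ in Chern classes of complex bundles on $M$. The class $c_j(F)$ is the leading term of the Chern character of the $\gamma$-operation $\gamma^j(F-\operatorname{rank}F)$. So $\omega$ is the leading term of $\operatorname{ch}\zeta$ for some $\zeta\in K^0(M)$. Then $\int_Mf^*\eta\,\omega$ is the index of $D_M$ twisted by $f^*y\cdot\zeta$. In particular it is an integer.

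Consider rational power series whose coefficients in total degree $j$ have valuation at least $-j/2$. They form a ring, closed under inversion of series with constant term 1. Since $\nu((j+1)!)\le j/2$, this ring contains $e^z$, $e^{z/2}$ and $(z/2)/\sinh(z/2)$.

By the theorem on symmetric polynomials, the degree $2e$ part of $\operatorname{ch}(E)e^{c/2}\widehat A(M)$ is therefore a combination of monomials $\omega$ as above, with coefficients of valuation at least $-e/2$. So (4) has valuation at least $-e/2$. Some component must have $e\ge2w$. ∎

### The lower bound

Fix $i\ge1$. Put $w=\nu((3i)!)=i+\nu(i!)$ and $t=w+2i$. Consider the polynomial of degree $t$
$$\Phi(\lambda)=3^{-w}\lambda^w\prod_{0<a<3i,\ 3\nmid a}(\lambda-a).$$
It takes integer values on $\mathbb Z$. This is clear when $3\mid\lambda$. Otherwise, the factors with $a\equiv\lambda\pmod3$ are $i$ consecutive multiples of 3, and their product is divisible by $3^i\,i!$. The lowest nonzero coefficient of $\Phi$ is that of $\lambda^w$, and it has valuation $-w$.

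Let $H$ be the hyperplane bundle on $\mathbb{CP}^t$ and $u=c_1(H)$. The polynomial $\Phi$ is an integer combination of the $\binom\lambda j$ with $j\le t$. The powers $(H-1)^j$ with $j\le t$ form a basis of $K^0(\mathbb{CP}^t)$. Hence there is $x_0\in K_0(\mathbb{CP}^t)$ with
$$\langle H^\lambda,x_0\rangle=\Phi(\lambda)\qquad\text{for all }\lambda\in\mathbb Z.$$
It follows that $\langle u^j/j!,\operatorname{ch}x_0\rangle$ is the coefficient of $\lambda^j$ in $\Phi$. In particular $x_0$ is a reduced class.

Let $Z_0=S^2\wedge\mathbb{CP}^t$, of dimension $n_i=2t+2$. Let $x$, $y$ and $u_j$ be the double suspensions of $x_0$, $H-1$ and $u^j$. Then $\operatorname{ch}x$ lies in degrees at least $2w+2$, and $\operatorname{ch}y=\sum_{j\ge1}u_j/j!$.

We now kill the low terms of $\operatorname{ch}y$ while keeping $x$. Similar fibres of rational cohomology classes are used in Rozhdestvenskii's work on the Steenrod problem [R]. Let $Z_1$ be the homotopy fibre of
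$$(u_1,\dots,u_{w-1}):Z_0\to\prod_{j=1}^{w-1}K(\mathbb Q,2j+2).$$
The fibre of $Z_1\to Z_0$ is acyclic modulo every prime. So the groups $H_*(Z_0,Z_1;\mathbb Z)$ are rational vector spaces. The same is then true of $ku_*(Z_0,Z_1)$, and the Chern character is injective on each of these groups.

Since $Z_0$ is a suspension, its reduced rational homology is spanned by spheres. Spheres of dimension at least $2w+2$ lift to $Z_1$. Therefore $\operatorname{ch}x$ maps to zero in $H_*(Z_0,Z_1;\mathbb Q)$.

By (F3), $x$ lifts to $ku_{n_i}(Z_0)$. By the last two paragraphs, it lifts further to $ku_{n_i}(Z_1)$. Since $ku$ is connective, the lift is carried by a finite complex $Z\to Z_1$ of dimension at most $n_i$. Call the resulting class $x'\in K_0(Z)$.

On $Z$ the classes $u_1,\dots,u_{w-1}$ vanish rationally. So the pull-back of $\operatorname{ch}y$ begins with $\eta=u_w/w!$, in degree $2w+2$. The pairing $\langle\eta,\operatorname{ch}x'\rangle$ is the coefficient of $\lambda^w$ in $\Phi$, which has valuation $-w$. Lemma 5.1 gives
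$$d(2w+4i+2)\ge6w+2 .$$

For $i=3$ we have $w=4$, so $d(22)\ge26$.

In general, Legendre's formula gives $3i/2-O(\log i)\le w\le3i/2$. For large $n$, take $i=\lfloor(n-2)/7\rfloor$. Then $2w+4i+2\le n$, and hence
$$d(n)\ge6w+2\ge\tfrac97\,n-O(\log n).\qquad∎$$
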